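\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dx}{{\delta x}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Uc}{\mathcal{U}}

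\title[]{The sharp CFL condition for backward error analysis of the midpoint rule applied to the nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Faou, Maierhofer and Schratz showed that the midpoint rule for the finite difference nonlinear Schr\"odinger equation has a modified energy of any given order, uniformly in the dimension, under a CFL condition that depends on the order. We find the optimal CFL condition for every order and every power nonlinearity. Below the critical CFL number we construct the modified energy for data of any size, with a remainder bound that is explicit in the order. The construction gives exponentially small errors and extends to symplectic Runge--Kutta methods. Above the critical number we prove that, for a dense set of CFL numbers, no modified energy of that order exists. The CFL condition can be dropped in exactly one case, the cubic equation at lowest order. As an application we obtain long-time stability for large data.
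\end{abstract}

\maketitle

\section{Introduction}

We consider the implicit midpoint rule for the nonlinear Schr\"odinger equation (NLSE)
\begin{equation}\label{eq:NLSE}
\partial_t z=-i\partial_x^2z+i\lambda|z|^{2r}z,\qquad x\in\R,
\end{equation}
where $r\geq1$ is an integer and $\lambda=1$ (defocusing case) or $\lambda=-1$ (focusing case). This equation conserves the $L^2$ norm and the Hamiltonian $\int|\partial_xz|^2+\frac{\lambda}{r+1}|z|^{2r+2}\,\dd x$. We discretise it by finite differences with mesh size $\dx$, denote the time step by $h$, and call $\mu=h/\dx^2$ the CFL number.

In fixed dimension, one step of a symplectic method agrees with the flow of a modified Hamiltonian up to an exponentially small error \cite{BG,HLW}. The constants in this theory deteriorate as $\dx\to0$. For splitting methods, uniform estimates were proved by Debussche and Faou \cite{DF} in the linear case, and by Faou and Gr\'ebert \cite{FG} and Bambusi, Faou and Gr\'ebert \cite{BFG} in the nonlinear case. An extension to symplectic Runge--Kutta methods under a CFL condition is conjectured in the introduction of \cite{FG}. Wulff and Oliver \cite{WO} treat such methods without a CFL condition, but for solutions of Gevrey regularity.

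The closest result to ours is due to Faou, Maierhofer and Schratz \cite[Theorem 4.3]{FMS}. Fix an order $N\geq0$ and put
\begin{equation}\label{eq:m}
m=r(N+1)+1.
\end{equation}
They show that if $h$ is small and $\mu\leq\tan\frac{\pi-\tilde\epsilon}{2(2m-1)}$ for some $\tilde\epsilon>0$, then there is a polynomial $H_h$ of degree $2m$ whose flow is close to the midpoint map $\varphi_h$ in the discrete $H^1$ norm:
\begin{equation}\label{eq:FMS}
\|\varphi_h(u)-\Phi^h_{H_h}(u)\|\leq C_Nh^{N+2}R^{2r(N+2)+1}\qquad\text{for }\|u\|\leq R\leq1 .
\end{equation}
The CFL condition serves to exclude numerical resonances. Resonances of the midpoint rule were observed numerically in \cite{FG09}. For Lie splitting, Faou and J\'ez\'equel \cite{FJ} proved that the energy can grow when the linear flow reduces to the identity on an invariant subspace. These works do not determine which CFL condition is needed at a given order.

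Here we answer this question for all $r$ and $N$. Definition~\ref{def:mu} introduces critical numbers $\mu_m$, with
\begin{equation}\label{eq:values}
\mu_2=\infty,\qquad \mu_m=\tfrac12\tan\tfrac\pi m\quad(m\geq4\text{ even}),\qquad
\tfrac12\tan\tfrac\pi m\leq\mu_m\leq\frac{\tan\frac\pi m}{2\cos^2\frac{\pi}{2m}}\quad(m\text{ odd}).
\end{equation}
They exceed the bound of \cite{FMS} for every $m$, by a factor tending to $2$ as $m\to\infty$. We prove that \emph{the estimate \eqref{eq:FMS} holds under the condition $\mu\leq\bar\mu$ for every $\bar\mu<\mu_m$, and for no $\bar\mu>\mu_m$.} More precisely:
\begin{itemize}
\item Below $\mu_m$ the remainder is at most $(C(N+1)h\|u\|^{2r})^{N+2}\|u\|$, and the restriction $R\leq1$ is not needed. For the cubic equation and $N=0$ this holds with no CFL condition.
\item For a dense set of CFL numbers above $\mu_m$, no smooth function with the quadratic part of $H_h$ is conserved up to order $2m$. If $r\geq2$ and $N=0$, the energy of some solutions in the unit ball even drifts by a fixed amount in a time polynomial in $1/h$.
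\end{itemize}

For the first statement we start from the splitting form of the midpoint rule given in \cite{FMS}. As in \cite{FG}, we use gauge invariance and conservation of momentum. We then bound the commutator with the linear part by Bernstein's inequality, which loses nothing. For the second statement we must show that a resonance really has a nonzero coefficient. This is the type of obstruction used by Zakharov and Schulman \cite{ZS} to exclude conservation laws of wave systems. We compute the coefficient with nilpotent parameters, a device taken from the perturbiner method of Rosly and Selivanov \cite{RS}. It is a sum over trees whose terms have both signs. The main new step is to continue this sum analytically along the resonant manifold to a regime in which all dominant trees have the same sign. What remains open is listed in Remark~\ref{rem:open}.

Section~\ref{sec:setting} fixes the notation and Section~\ref{sec:split} gives the splitting form. The modified energy is constructed in Section~\ref{sec:energy}, see Theorem~\ref{thm:main}, and Theorem~\ref{thm:RK} extends it to Runge--Kutta methods. Optimality is proved in Section~\ref{sec:sharp}, see Theorem~\ref{thm:sharp}. Section~\ref{sec:stability} contains the application to long-time stability.

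\section{Problem setting and notation}\label{sec:setting}

\subsection{The discrete NLSE}
Let $V=\C^{2K+1}$ be the space of vectors $(u_j)_{|j|\leq K}$, extended by zero to $j\in\Z$. Products of vectors are taken componentwise. As in \cite{FMS}, we replace \eqref{eq:NLSE} by
\[
\dot u=iAu+if(u),\qquad (Au)_j=\frac{2u_j-u_{j+1}-u_{j-1}}{\dx^2},\qquad f(u)=\lambda|u|^{2r}u .
\]
The mass and the energy of this system are
\[
\Nc(u)=\dx\sum_j|u_j|^2,\qquad H(u)=\dx\,\bar u^TAu+F(u),\qquad F(u)=\frac{\lambda\,\dx}{r+1}\sum_j|u_j|^{2r+2}.
\]
For $\xi\in\frac{\pi}{2K+2}\Z$ let $e_\xi(j)=\sin((j+K+1)\xi)$. Then $Ae_\xi=\dx^{-2}(2-2\cos\xi)e_\xi$, and the $e_\xi$ with $0<\xi<\pi$ form a basis of $V$. A product $e_{\xi_1}\cdots e_{\xi_d}$ with $d$ odd is a linear combination of the vectors $e_{\pm\xi_1\pm\dots\pm\xi_d}$.

\subsection{Midpoint rule}
The map $u^{n+1}=\varphi_h(u^n)$ is defined by
\begin{equation}\label{eq:midpoint}
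u^{n+1}-u^n=ih\big(Aw+f(w)\big),\qquad w=\tfrac12(u^n+u^{n+1}).
\end{equation}
It is symplectic and preserves $\Nc$, see \cite[Chapters IV and VI]{HLW}. Its linear part is $e^{i\omega}$, where $\omega=2\arctan(hA/2)$. The eigenvalue of $\omega$ on $e_\xi$ is
\[
\omega_\mu(\xi)=2\arctan\tau_\mu(\xi),\qquad \tau_\mu(\xi)=2\mu\sin^2(\xi/2).
\]
Thus $0\leq\omega_\mu\leq\theta:=2\arctan(2\mu)<\pi$. We set
\[
A_0(u)=\frac{\dx}{h}\,\bar u^T\omega u,\qquad \tilde H=A_0+F .
\]

\subsection{Functional setting}
Write $|u|_2=\Nc(u)^{1/2}$ and $(Du)_j=(u_{j+1}-u_j)/\dx$. We use the norm
\[
\|u\|^2=\dx\,\bar u^T(1+A)u=|u|_2^2+|Du|_2^2,
\]
which is uniformly equivalent to that of \cite{FMS}. The operator norm of $g(A)$ is the maximum of $|g|$ on the spectrum of $A$. In particular $e^{it\omega}$ is an isometry. Summing the differences $|u_{l+1}|^2-|u_l|^2$ on both sides of an index $j$, and then using the discrete Leibniz rule, we get
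\begin{equation}\label{eq:algebra}
\max_j|u_j|^2\leq|u|_2|Du|_2\leq\tfrac12\|u\|^2,\qquad \|uv\|\leq\sqrt2\,\|u\|\|v\| .
\end{equation}

We complexify by replacing $(u,\bar u)$ with $U=(u,v)\in V\times V$, normed by $\|U\|=\max(\|u\|,\|v\|)$. A map $X(u,\bar u)$ is extended to $(X(u,v),\overline{X(\bar v,\bar u)})$ and keeps its name. If a holomorphic map $G$ is bounded by $b$ on the ball of radius $\rho$, then its homogeneous part of degree $d$ is bounded by $b\rho^{-d}$ on the unit ball (Cauchy). If moreover $G$ vanishes to order $d$ at $0$, then $\|G(U)\|\leq b(\|U\|/\rho)^d$ (Schwarz). Both facts follow by restriction to complex lines.

\subsection{Hamiltonian formulation}
A real function $P$ on $V$ has the vector field $X_P=i\dx^{-1}\nabla_{\bar u}P$, with flow $\Phi^t_P$. For example $X_F=if$ and $\Phi^h_{A_0}=e^{i\omega}$. We have
\begin{equation}\label{eq:dP}
\dd P(u)v=2\dx\operatorname{Im}\big(\bar v^TX_P(u)\big).
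\end{equation}
Hence $|P(u)|\leq\|X_P(u)\|\|u\|$ if $P$ is homogeneous of degree at least two.

\subsection{The critical CFL numbers}
For $m\geq2$ let $\sigma_\ell=1$ if $1\leq\ell\leq m$ and $\sigma_\ell=-1$ if $m<\ell\leq2m$. On the connected torus
\[
\Gamma_m=\Big\{\xi\in(\R/2\pi\Z)^{2m}:\sum_\ell\sigma_\ell\xi_\ell=0\Big\}
\quad\text{define}\quad
\Omega(\mu,\xi)=\sum_\ell\sigma_\ell\,\omega_\mu(\xi_\ell).
\]

\begin{definition}\label{def:mu}
We set $\Omega_m(\mu)=\max_{\xi\in\Gamma_m}\Omega(\mu,\xi)$ and $\mu_m=\inf\{\mu>0:\Omega_m(\mu)\geq2\pi\}$.
\end{definition}

The function $\Omega_m$ is continuous, $|\Omega|\leq\Omega_m\leq m\theta$, and $\Omega_m\leq\Omega_{m+1}$ (insert two zero entries). Consider the \emph{symmetric point} of $\Gamma_m$, given by
\begin{equation}\label{eq:sym}
\xi_1=\dots=\xi_m=\begin{cases}\pi,&m\text{ even},\\ \pi-\pi/m,&m\text{ odd},\end{cases}\qquad \xi_{m+1}=\dots=\xi_{2m}=0 .
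\end{equation}
For even $m$ it gives $\Omega_m=m\theta$. For odd $m$ it gives $\Omega_m\geq2m\arctan(2\mu\cos^2\frac\pi{2m})$. This proves \eqref{eq:values}.

\subsection{Estimating polynomial vector fields}
Write $u=\sum a_\xi e_\xi$ and $v=\sum\tilde a_\xi e_\xi$. For $k\geq1$ and $p=rk+1$, let $\Pc_k$ be the complex span of the maps
\begin{equation}\label{eq:monomial}
(u,v)\mapsto a_{\xi_1}\cdots a_{\xi_p}\,\tilde a_{\xi_{p+1}}\cdots\tilde a_{\xi_{2p-1}}\,e_{\xi_{2p}}
\end{equation}
such that $\pm\xi_1\pm\dots\pm\xi_{2p}\in2\pi\Z$ for some choice of signs. These maps have degree $2rk+1$, and $f\in\Pc_1$. If an element of $\Pc_l$ is substituted for one factor $u$ (or its conjugate for one factor $v$) in an element of $\Pc_k$, the result lies in $\Pc_{k+l}$, as one sees by eliminating the common index. Functions of $A$ applied to the factors or to the value preserve $\Pc_k$. We use the norm $\|X\|=\sup_{\|U\|\leq1}\|X(U)\|$ and the operators
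\[
(\Uc_tX)(u,v)=e^{-it\omega}X(e^{it\omega}u,e^{-it\omega}v),\qquad \ad=\frac{\dd}{\dd t}\Uc_t\Big|_{t=0},\qquad \Lc=\int_0^1\Uc_t\,\dd t .
\]

\begin{lemma}\label{lem:Bernstein}
On $\Pc_k$ we have $\|\ad\|\leq\Omega_{rk+1}(\mu)$. If $\Omega_{rk+1}(\mu)\leq2\pi-\gamma$ with $\gamma>0$, then $\Lc$ is invertible on $\Pc_k$, its inverse maps Hamiltonian vector fields to Hamiltonian vector fields, and $\|\Lc^{-1}\|\leq\kappa$ with $\kappa\geq1$ depending only on $\gamma$.
\end{lemma}

\begin{proof}
The operator $\Uc_t$ is an isometry. It multiplies \eqref{eq:monomial} by $e^{it\Omega}$, where $\Omega=\sum\sigma_\ell\omega_\mu(\xi_\ell)$. Since $\omega_\mu$ is even, $|\Omega|\leq\Omega_{rk+1}(\mu)$. Bernstein's inequality \cite[Chapter 11]{Boas} states that a finite sum $g(t)=\sum c_je^{i\Omega_jt}$ with real $\Omega_j$ satisfies $\sup_\R|g'|\leq\max|\Omega_j|\sup_\R|g|$. We apply it to $g(t)=\phi(\Uc_tX)$, for linear forms $\phi$ of norm one, and obtain the bound on $\ad$.

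The Taylor series $\sum c_jz^j$ of $z/(e^z-1)$ has real coefficients and radius of convergence $2\pi$. Hence $\Lc^{-1}=\sum c_j\,\ad^j$, and we can take $\kappa=\sum|c_j|(2\pi-\gamma)^j$. Finally $\Uc_tX_P=X_{P\circ e^{it\omega}}$, so $\ad$ and $\Lc^{-1}$ preserve Hamiltonian vector fields.
\end{proof}

\section{The splitting form of the midpoint rule}\label{sec:split}

The next statement is \cite[Proposition 3.1]{FMS}, in the complexified form that we need. Put $M=(1-ihA/2)^{-1}$, so that $M^*=(1+ihA/2)^{-1}$, and
\[
\beta=(2r+1)8^rh .
\]

\begin{proposition}\label{prop:split}
On the ball $\beta\|U\|^{2r}\leq1$ we have $\varphi_h=e^{i\omega}\Psi$, where $\Psi$ is holomorphic, symplectic on the real subspace $v=\bar u$, and $\|\Psi(U)-U\|\leq\beta\|U\|^{2r+1}$. Its Taylor series is $\id+\sum_{k\geq1}\Psi_k$, with
\[
\Psi_k\in\Pc_k,\qquad\|\Psi_k\|\leq\beta^k,\qquad\Psi_1(u)=ihM^*f(Mu)=hX_{F\circ M}(u).
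\]
\end{proposition}

\begin{proof}
Equation \eqref{eq:midpoint} is equivalent to
\[
w=Mu+\tfrac{ih}2Mf(w),\qquad \varphi_h(u)=e^{i\omega}\big(u+ihM^*f(w)\big).
\]
Let $\|U\|\leq\rho$ and $\beta\rho^{2r}\leq1$. By \eqref{eq:algebra}, on the ball of radius $2\rho$ the complexified $f$ is bounded by $2\cdot8^r\rho^{2r+1}$ and has Lipschitz constant $(2r+1)8^r\rho^{2r}$. Since $\|M\|\leq1$, the equation for $w$ is a contraction of this ball, with constant $1/2$. This defines $\Psi$ and gives the bound on $\Psi-\id$. The iterates are polynomials whose nonlinear homogeneous parts lie in the spaces $\Pc_k$, so the same holds for $\Psi$. Cauchy's estimate with $\rho^{2r}=1/\beta$ gives $\|\Psi_k\|\leq\beta^k$. The map $\Psi$ is symplectic because $\varphi_h$ and $e^{i\omega}$ are.
\end{proof}

\section{Modified energy below the critical CFL number}\label{sec:energy}

From now on $m$ is given by \eqref{eq:m}.

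\subsection{Formal construction of the modified energy}
Assume that $\Omega_m(\mu)<2\pi$. Given $X_k\in\Pc_k$ for $k\leq n$, put $X^{(n)}=X_1+\dots+X_n$, and let $Y^{(n)}$ be the time-one map of
\begin{equation}\label{eq:interaction}
\dot Y=(\Uc_tX^{(n)})(Y),
\end{equation}
with $Y^{(0)}=\id$. Then $e^{i\omega}Y^{(n)}$ is the time-one flow of the vector field $i\omega u+X^{(n)}(u)$. Picard iteration shows that $Y^{(n)}=\id+\sum_{k\geq1}Y^{(n)}_k$ with $Y_k^{(n)}\in\Pc_k$. Adding a term $X_{n+1}$ does not change the components with $k\leq n$, and it adds $\Lc X_{n+1}$ to the component with $k=n+1$. We therefore define
\begin{equation}\label{eq:recursion}
X_{n+1}=\Lc^{-1}\big(\Psi_{n+1}-Y^{(n)}_{n+1}\big),\qquad 0\leq n\leq N .
\end{equation}

\begin{lemma}\label{lem:formal}
For $k\leq n\leq N+1$ we have $Y^{(n)}_k=\Psi_k$. Moreover $X_{k+1}=h^{k+1}X_{B_k}$ for $0\leq k\leq N$, where $B_k$ is a real homogeneous polynomial of degree $2r(k+1)+2$.
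\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:recursion}. For the second we argue as in \cite[Theorem IX.3.1]{HLW}. If $X_1,\dots,X_n$ are Hamiltonian, then $Y^{(n)}$ and $\Psi$ are symplectic maps tangent to the identity, and their difference starts with $Z=\Psi_{n+1}-Y^{(n)}_{n+1}$. Subtracting the two symplecticity relations and keeping the lowest degree gives $(\dd Z)^TJ+J\,\dd Z=0$, where $J$ is the symplectic matrix. Hence $Z$ is Hamiltonian, and so is $X_{n+1}$ by Lemma~\ref{lem:Bernstein}.
\end{proof}

For $m=2$ we always have $\Omega_2=2\theta<2\pi$, but the gap closes as $\mu\to\infty$. The factors $M$ in $\Psi_1$ make up for this.

\begin{lemma}\label{lem:cubic}
If $r=1$, then $\|X_1\|\leq\kappa\beta$ for all $\mu>0$, with an absolute constant $\kappa\geq1$.
\end{lemma}

\begin{proof}
We have $X_1=\Lc^{-1}\Psi_1$, and $\Lc^{-1}$ multiplies a monomial of frequency $\Omega$ by
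\[
\frac{i\Omega}{e^{i\Omega}-1}=g(i\Omega)-\frac{2\pi}{2\pi-\Omega}-\frac{2\pi}{2\pi+\Omega},
\]
where $g$ is holomorphic in $|z|<4\pi$. Since $\|\ad\|\leq2\pi$, the operator $g(\ad)$ is bounded by an absolute constant. With $\omega_\ell=\omega_\mu(\xi_\ell)$ we have $2\pi-\Omega=(\pi-\omega_1)+(\pi-\omega_2)+\omega_3+\omega_4$. Dividing the coefficients of $\Psi_1$ by this number therefore gives
\[
ih\lambda\int_0^\infty M^*e^{-s\omega}\Big[\big(Me^{-s(\pi-\omega)}u\big)^2\,M^*e^{-s\omega}v\Big]\dd s .
\]
On each eigenvector $|M|=\cos(\omega/2)\leq\min(1,\pi-\omega)$, so that $\|Me^{-s(\pi-\omega)}\|\leq\min(1,1/s)$. By \eqref{eq:algebra} the integral has norm at most $4h$. The same argument applies to $2\pi+\Omega=\omega_1+\omega_2+(\pi-\omega_3)+(\pi-\omega_4)$.
\end{proof}

\subsection{Final estimates}

\begin{theorem}\label{thm:main}
Let $r\geq1$ and $\gamma\in(0,\pi]$. There is a constant $C$, depending only on $r$ and $\gamma$, with the following property. Let $N\geq0$, $K$, $h$ and $\dx$ be such that
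\begin{equation}\label{eq:CFL}
\Omega_m(h/\dx^2)\leq2\pi-\gamma,
\end{equation}
or else let $r=1$ and $N=0$, with $K$, $h$ and $\dx$ arbitrary. Then there is a real polynomial $H_h=A_0+\sum_{k=0}^Nh^kB_k$, with $B_k$ homogeneous of degree $2r(k+1)+2$ and
\begin{equation}\label{eq:Bk}
\|X_{B_k}(u)\|\leq C^{k+1}(k+1)^k\|u\|^{2r(k+1)+1},
\end{equation}
such that, whenever $C(N+1)h\|u\|^{2r}\leq1$,
\begin{equation}\label{eq:main}
\|\varphi_h(u)-\Phi^h_{H_h}(u)\|\leq\big(C(N+1)h\|u\|^{2r}\big)^{N+2}\|u\| .
\end{equation}
If $\bar\mu<\mu_m$, then \eqref{eq:CFL} holds, with a single $\gamma$, for all $h\leq\bar\mu\,\dx^2$.
\end{theorem}

\begin{proof}
The last sentence follows from the continuity of $\Omega_m$. Take $B_k$ from Lemma~\ref{lem:formal}, so that $\Phi^h_{H_h}=e^{i\omega}Y^{(N+1)}$. Take $\kappa$ from Lemma~\ref{lem:Bernstein}, or from Lemma~\ref{lem:cubic} in the second case, and put $\Lambda=49\kappa^2e^{4r+1}$. We claim that
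\begin{equation}\label{eq:Xk}
\|X_k\|\leq\kappa\beta(\Lambda k\beta)^{k-1},\qquad1\leq k\leq N+1 .
\end{equation}
This implies \eqref{eq:Bk}, and it is true for $k=1$. Suppose that it is true for $k\leq n$.

\medskip
\noindent\emph{(i) The flow.} Define $\rho$ by $\rho^{2r}=1/(\Lambda n\beta)$. For $\|U\|\leq\rho$,
\[
\|X^{(n)}(U)\|\leq\frac{\kappa}{\Lambda n}\sum_{k=1}^n\Big(\frac kn\Big)^{k-1}\|U\|\leq\frac{7\kappa}{\Lambda n}\|U\| .
\]
Here we bounded the terms of the sum by $2^{1-k}$ for $k\leq n/2$ and by $e^{-(n-k)/4}$ for $k>n/2$. Multiply the right-hand side of the complexified equation \eqref{eq:interaction} by $s\in\C$, with $|s|\leq s_0:=\Lambda/(7\kappa)$, and call $Y_s$ the time-one map. By Gronwall's lemma, solutions starting in the ball of radius $\rho e^{-1/n}$ stay in the ball of radius $\rho$ up to time one. Thus $Y_s(U)$ is holomorphic in $(s,U)$, and
\begin{equation}\label{eq:Ys}
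\|Y_s(U)-U\|\leq\rho/n\qquad\text{for }|s|\leq s_0,\ \|U\|\leq\rho e^{-1/n}.
\end{equation}

\medskip
\noindent\emph{(ii) The induction step, for $n\leq N$.} Let $d=2r(n+1)+1$, so that $d/n\leq4r+1$. By \eqref{eq:Ys} and Cauchy's estimate, the part of degree $d$ of $Y_s$ has norm at most $n^{-1}e^{4r+1}(\Lambda n\beta)^{n+1}$. This part vanishes to second order at $s=0$, because the term of $Y_s$ that is linear in $s$ is $s\Lc X^{(n)}$, which has degree less than $d$. The Schwarz lemma in $s$ gives
\[
\|Y^{(n)}_{n+1}\|\leq s_0^{-2}n^{-1}e^{4r+1}(\Lambda n\beta)^{n+1}=\beta(\Lambda n\beta)^n .
\]
By \eqref{eq:recursion}, $\|X_{n+1}\|\leq\kappa\beta\big(\beta^n+(\Lambda n\beta)^n\big)\leq\kappa\beta(\Lambda(n+1)\beta)^n$. This proves \eqref{eq:Xk}.

\medskip
\noindent\emph{(iii) The remainder.} Take $n=N+1$. By Proposition~\ref{prop:split} and \eqref{eq:Ys}, the map $\Psi-Y^{(n)}$ is bounded by $2\rho/n$ on the ball of radius $\rho e^{-1/n}$. By Lemma~\ref{lem:formal} it vanishes to order $2r(n+1)+1$. On this ball the Schwarz lemma gives
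\[
\|\Psi(U)-Y^{(n)}(U)\|\leq2e^{4r+1}\big(\Lambda n\beta\|U\|^{2r}\big)^{n+1}\|U\| .
\]
Since $e^{i\omega}$ is an isometry, \eqref{eq:main} follows with $C=2e^{4r+1}\Lambda\beta/h$.
\end{proof}

As $C$ does not depend on $N$, we may let $N$ grow with $1/\mu$.

\begin{corollary}\label{cor:exp}
Let $\mu\leq\frac{\pi}{4(r+1)}$ and $N+1=\lfloor(\frac\pi{4\mu}-1)/r\rfloor$. With $C$ depending only on $r$,
\[
\|\varphi_h(u)-\Phi^h_{H_h}(u)\|\leq\big(C\dx^2\|u\|^{2r}\big)^{\frac{\pi\dx^2}{4(r+1)h}}\|u\|\qquad\text{whenever }C\dx^2\|u\|^{2r}\leq1 .
\]
\end{corollary}

\begin{proof}
We have $\Omega_m\leq4m\mu\leq\pi$, $(N+1)h\leq\dx^2$ and $N+2\geq\frac{\pi}{4(r+1)\mu}$.
\end{proof}

Under \eqref{eq:CFL}, the proof used the method only through Proposition~\ref{prop:split}. This gives the extension conjectured in \cite{FG}, in the setting of the present paper.

\begin{theorem}\label{thm:RK}
Consider a symplectic Runge--Kutta method with real matrix $\mathsf a$ and weights $\mathsf b$, and let $\bar\mu>0$ be such that $1-ix\mathsf a$ is invertible for $0\leq x\leq4\bar\mu$. Write the value of its stability function at $ix$ as $e^{i\vartheta(x)}$, with $\vartheta$ continuous and $\vartheta(0)=0$. Define $A_0$ and $\Omega_m$ using $\omega=\vartheta(hA)$ and $\omega_\mu(\xi)=\vartheta(4\mu\sin^2(\xi/2))$. If $\mu\leq\bar\mu$ and \eqref{eq:CFL} holds, then \eqref{eq:Bk} and \eqref{eq:main} hold for this method, with $C$ depending also on the method and on $\bar\mu$.
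\end{theorem}

\begin{proof}
The method preserves quadratic invariants, so $\vartheta$ is real. The blocks of $T=(1-ih\mathsf a\otimes A)^{-1}$ are uniformly bounded functions of $A$. The vector $W$ of stages and the new value satisfy
\[
W=T\big(\mathbf 1\otimes u+ih\,\mathsf af(W)\big),\qquad\varphi_h(u)=e^{i\omega}u+ih\,\mathsf b^TTf(W).
\]
The contraction argument of Proposition~\ref{prop:split} applies, with $\beta$ equal to another constant times $h$. The rest of the proof is unchanged.
\end{proof}

For any given $N$, the hypotheses of Theorem~\ref{thm:RK} hold when $\mu$ is small enough.

\section{Optimality of the CFL condition}\label{sec:sharp}

We return to the midpoint rule. As in \cite{FMS}, a modified energy is required to have the quadratic part $A_0$.

\begin{theorem}\label{thm:sharp}
Let $m=r(N+1)+1\geq3$. For every $\mu$ in a dense subset of $(\mu_m,\infty)$ there is an integer $K_0$ such that the following holds whenever $h=\mu\,\dx^2$ and $K+1$ is a multiple of $K_0+1$. Put $L=(K+1)\dx$ and $\eps=h(\dx^2/L)^r$.
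\begin{enumerate}[\rm(i)]
\item No function $E=A_0+O(\|u\|^3)$ of class $C^{2m}$ satisfies $E(\varphi_h(u))-E(u)=o(\|u\|^{2m})$ as $u\to0$. In particular, no such function satisfies $\varphi_h(u)-\Phi_E^h(u)=o(\|u\|^{2m-1})$, and \eqref{eq:FMS} fails.
\item For every $D$ there are $c,h_0>0$, independent of $h$ and $K$, with the following property. If $h\leq h_0$ and $B=O(\|u\|^3)$ is a polynomial of degree at most $D$ with $|B|\leq D$ on the unit ball, then $E=A_0+B$ satisfies
\[
\sup_{\|u\|\leq1}|E(\varphi_h(u))-E(u)|\geq c\,\eps^{N+1}.
\]
\item If $N=0$, there are $c,h_0>0$, independent of $h$ and $K$, such that for $h\leq h_0$ some solution with $\|u^0\|\leq1$ satisfies $|\tilde H(u^n)-\tilde H(u^0)|\geq c$ for some $n\leq1/\eps$.
\end{enumerate}
\end{theorem}

The number $\eps$ is of order $h^{r+1}$ on a box of fixed size, and of order $h^{1+r/2}$ if $K=K_0$. Since $\mu_m\to0$, part (ii) shows that for a dense set of CFL numbers in $(0,\infty)$ the error cannot be made smaller than every power of $h$. Part (iii) gives a drift of size one within a time $O(h^{-r})$ on a box of fixed size.

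\subsection{The resonant coefficient}
Let $\Ic=\{1,\dots,2m\}$, and let $(\mu,\xi)\in(0,\infty)\times\Gamma_m$ satisfy $\Omega(\mu,\xi)=2\pi$. Write $\omega_\ell=\omega_\mu(\xi_\ell)$ and $\tau=\tau_\mu$. For $S\subset\Ic$ put $\sigma_S=\sum_{\ell\in S}\sigma_\ell$. We call $S$ \emph{admissible} if $\sigma_S=\pm1$, and \emph{inner} if in addition $3\leq|S|\leq2m-3$. For admissible $S$ and signs $s\in\{\pm1\}^S$ define
\[
\nu_S=\sigma_S\sum_{\ell\in S}\sigma_\ell\omega_\ell,\qquad
d_{S,s}=\sin\frac{\nu_S}2-\cos\frac{\nu_S}2\;\tau\Big(\sum_{\ell\in S}s_\ell\xi_\ell\Big).
\]
The divisor $d_{S,s}$ does not vanish if $\nu_S\notin[0,\theta]+2\pi\Z$. For inner $S$ put
\[
G_S=\frac{\cos(\nu_S/2)}{d_{S,\sigma}}=\Big(\tan\frac{\nu_S}2-\tau\Big(\sum_{\ell\in S}\sigma_\ell\xi_\ell\Big)\Big)^{-1}.
\]
If $\sigma_S=1$, then $\nu_{\Ic\setminus S}=\nu_S-2\pi$. Hence $G_{\Ic\setminus S}=G_S$.

Let $\mathcal T$ be the set of unrooted trees whose leaves are labelled by $\Ic$, whose other vertices have degree $2r+2$, and in which every edge separates the leaves into two admissible sets. Such a tree has $N+1$ inner vertices and $N$ inner edges. For an inner edge $e$, let $S(e)$ be the set of leaves on the side where $\sigma_S=1$. The resonant coefficient is
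\begin{equation}\label{eq:amplitude}
\Ac(\mu,\xi)=\sum_{\mathsf t\in\mathcal T}\ \prod_{e\text{ inner edge of }\mathsf t}G_{S(e)} .
\end{equation}

\begin{definition}\label{def:good}
A point $(\mu,\xi)$ with $\Omega(\mu,\xi)=2\pi$ is \emph{good} if
\begin{enumerate}[(a)]
\item $d_{S,s}\neq0$ for all inner $S$ and all $s$;
\item $\Ac(\mu,\xi)\neq0$;
\item $\sum_{\ell\in\Ic}s_\ell\xi_\ell\notin2\pi\Z$ for all signs $s\neq\pm\sigma$;
\item all the $\xi_\ell$ are rational multiples of $\pi$.
\end{enumerate}
\end{definition}

Fix a good point, and choose $K_0$ such that all $\xi_\ell$ are multiples of $\pi/(2K_0+2)$. Identify $\C^{2K_0+1}$ with the space of odd sequences $(y_j)_{j\in\Z}$ of period $4K_0+4$, with coordinates $y_1,\dots,y_{2K_0+1}$ and Euclidean norm $|y|$. In these coordinates $e_\xi(j)=\sin(j\xi)$, and we write $e_\ell=e_{\xi_\ell}$. Let $(A_1y)_j=2y_j-y_{j+1}-y_{j-1}$, and let $y'=\psi_\eps(y)$ be the rescaled scheme
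\begin{equation}\label{eq:rescaled}
y'-y=i\mu A_1w+i\eps f(w),\qquad w=\tfrac12(y+y').
\end{equation}
Put $Q(y)=\bar y^T\omega y$, where now $\omega=2\arctan(\mu A_1/2)$.

We evaluate Taylor series in $(y,\bar y)$ on polynomials in variables $t_1,\dots,t_{2m}$ subject to $t_\ell^2=0$. We write $t^S=\prod_{\ell\in S}t_\ell$, and $[t^\Ic]$ for the coefficient of $t^\Ic$.

\begin{lemma}\label{lem:identity}
There are a constant $c_*\neq0$ and a polynomial $U(t)$ with values in $\C^{2K_0+1}\times\C^{2K_0+1}$, without constant term and with coefficients bounded for $\eps\leq1$, such that
\begin{equation}\label{eq:identity}
[t^\Ic]\,(E\circ\psi_\eps-E)(U(t))=c_*\,\eps^{N+1}
\end{equation}
for every function $E=Q+O(|y|^3)$ of class $C^{2m}$.
\end{lemma}

\begin{proof}
We take $U(t)=\sum_St^SU_S$, where $S$ runs over the singletons and the inner sets. The vector $U_S$ is placed in the first component if $\sigma_S=1$ and in the second if $\sigma_S=-1$. Let $U'(t)$ be obtained from $U(t)$ by the substitution $t_\ell\mapsto e^{i\sigma_\ell\omega_\ell}t_\ell$, so that $U'_S=e^{i\sigma_S\nu_S}U_S$. The coefficients of the midpoint $\frac12(U+U')$ are $w_S=e^{i\sigma_S\nu_S/2}\cos(\nu_S/2)\,U_S$. For admissible $S$, the coefficient of $t^S$ in the nonlinear term is
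\begin{equation}\label{eq:fS}
f_S=\lambda\,r!\,(r+1)!\sum w_{S_1}\cdots w_{S_{2r+1}},
\end{equation}
where the sum runs over the partitions of $S$ into $2r+1$ admissible sets. The pair $(U,U')$ satisfies the $t^S$ coefficient of the complexified equation \eqref{eq:rescaled} if and only if
\begin{equation}\label{eq:US}
e^{i\sigma_S\nu_S/2}\Big(\sin\frac{\nu_S}2-\cos\frac{\nu_S}2\,\frac{\mu A_1}2\Big)U_S=\frac\eps2f_S .
\end{equation}
For $S=\{\ell\}$ this is solved by $U_S=(1-i\sigma_\ell\tau(\xi_\ell))e_\ell$. Then $w_S=e_\ell$ and $U'_S=(1+i\sigma_\ell\tau(\xi_\ell))e_\ell$. For inner $S$ we solve \eqref{eq:US} by induction on $|S|$. Indeed, $f_S$ is a combination of the vectors $e_\zeta$ with $\zeta=\sum_{\ell\in S}s_\ell\xi_\ell$, and on such a vector the bracket acts as the nonzero number $d_{S,s}$. Thus $w_S$ is obtained from $f_S$ by the multipliers $\frac\eps2\cos(\nu_S/2)/d_{S,s}$.

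The only admissible sets left are the sets $\Ic\setminus\{\ell\}$. Consequently
\[
\psi_\eps(U)=U'+\sum_\ell t^{\Ic\setminus\{\ell\}}\delta_\ell,\qquad
\delta_\ell=-i\sigma_\ell\,\eps\,\big(1+i\sigma_\ell\mu A_1/2\big)^{-1}f_{\Ic\setminus\{\ell\}},
\]
where $\delta_\ell$ lies in the component opposite to that of $U_{\{\ell\}}$. We have $[t^\Ic]E(U')=e^{i\Omega}[t^\Ic]E(U)$, and $e^{i\Omega}=1$. The terms $\delta_\ell$ have degree $2m-1$, so they contribute only through $Q$. The left-hand side of \eqref{eq:identity} is therefore
\begin{equation}\label{eq:sumlegs}
\sum_\ell\big(\omega U'_{\{\ell\}}\big)^T\delta_\ell=-i\eps\sum_\ell\sigma_\ell\,\omega_\ell\;e_\ell^Tf_{\Ic\setminus\{\ell\}} .
\end{equation}

Iterating \eqref{eq:fS} expresses $e_\ell^Tf_{\Ic\setminus\{\ell\}}$ as a sum over the trees of $\mathcal T$, rooted at the leaf $\ell$. At every leaf write $\sin(j\xi)=(e^{ij\xi}-e^{-ij\xi})/2i$. The sum over $1\leq j\leq2K_0+1$ is half of the sum over a period. By condition (c), only the two choices of signs $s=\pm\sigma$ survive this summation. For both of them an inner edge $e$ contributes the factor $\frac\eps2G_{S(e)}$, on whichever side the root lies. Hence
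\[
e_\ell^Tf_{\Ic\setminus\{\ell\}}=\big(\lambda\,r!\,(r+1)!\big)^{N+1}\Big(\frac\eps2\Big)^N\,\frac{4K_0+4}{4^m}\,\Ac(\mu,\xi),
\]
independently of $\ell$. Since $\sum\sigma_\ell\omega_\ell=2\pi$ and $\Ac\neq0$, \eqref{eq:sumlegs} gives the result.
\end{proof}

\subsection{Nonvanishing of the coefficient}

\begin{proposition}\label{prop:good}
For $m\geq3$, the CFL numbers of the good points are dense in $(\mu_m,\infty)$.
\end{proposition}

\begin{proof}
Let
\[
\Mc=\{(\mu,\xi)\in(0,\infty)\times\Gamma_m:\ \Omega(\mu,\xi)=2\pi,\ \partial_\mu\Omega(\mu,\xi)>0\}.
\]
This is a real analytic manifold, and its projection to $\Gamma_m$ is a local diffeomorphism. Hence (c) holds on an open dense subset of $\Mc$, and (d) holds on a dense subset. It suffices to find an open set $\Mc_0\subset\Mc$ on which $\mu$ takes every value in $(\mu_m,\infty)$, and such that (a) and (b) hold on an open dense subset of $\Mc_0$.

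We have $\mu\,\partial_\mu\omega_\ell=\sin\omega_\ell$, and $x-\sin x$ is nonnegative and increasing for $x\geq0$. Therefore
\begin{equation}\label{eq:transversal}
\Omega=2\pi\quad\Longrightarrow\quad\mu\,\partial_\mu\Omega=2\pi-\sum_\ell\sigma_\ell(\omega_\ell-\sin\omega_\ell)\geq2\pi-m(\theta-\sin\theta).
\end{equation}

\medskip
\noindent\emph{Step 1: the case $m=3$.} We take $\Mc_0=\Mc$. An inner set with $\sigma_S=1$ has the form $\{i,j,l\}$ with $i,j\leq3<l$, and $\nu_S=\omega_i+\omega_j-\omega_l<2\pi$. Its complement contains only one index $k\leq3$, so $\nu_S\geq2\pi-\omega_k>\pi$. Thus (a) holds everywhere and all $G_S$ are negative. This gives (b) if $N=1$, while $\Ac=1$ if $N=0$.

It remains to show that every $\mu>\mu_3$ is attained. If $\mu\geq2/\sqrt3$, then along the path $\xi=(x,x,-2x,0,0,0)$, $0\leq x\leq2\pi/3$, the function $\Omega$ goes from $0$ to a value at least $2\pi$. At a point where it equals $2\pi$ we have $\partial_\mu\Omega>0$. If $\mu\leq2/\sqrt3$, then $\theta<3\pi/4$ and the right-hand side of \eqref{eq:transversal} is positive. Choose $\xi^*$ with $\Omega(\mu_3,\xi^*)=2\pi$. On $[\mu_3,2/\sqrt3]$ the function $\Omega(\cdot,\xi^*)$ can only cross $2\pi$ upwards, so it is at least $2\pi$ there. Since $\Omega(\mu,0)=0$ and $\Gamma_3$ is connected, every $\mu$ in this interval is attained.

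\medskip
\noindent\emph{Step 2: a component reaching the threshold.} From now on $m\geq4$. Let $\Sigma$ be the set of $\xi\in\Gamma_m$ which have $\xi_\ell=0$ for $\ell>m$ and at least three nonzero entries. It is the complement of finitely many circles in a torus of dimension $m-1\geq3$, so it is connected. For $\xi\in\Sigma$, the function $\Omega(\cdot,\xi)$ has a positive derivative and increases from $0$ to a limit at least $3\pi$. Thus $\Sigma$ lifts to a connected subset of $\Mc$. Let $\Mc_0$ be the component of $\Mc$ that contains it. We claim that $\Mc_0$ contains a point with $\mu=\mu_m$.

For even $m$ this is the symmetric point \eqref{eq:sym}. Let $m\geq5$ be odd. Write $\xi_\ell=\pi-\zeta_\ell$ for $\ell\leq m$ and $\xi_\ell=\zeta_\ell$ for $\ell>m$, with $|\zeta_\ell|\leq\pi$. The condition $\xi\in\Gamma_m$ reads $\sum\zeta_\ell\equiv\pi\pmod{2\pi}$, which forces $\sum|\zeta_\ell|\geq\pi$. Also, $\Omega$ is a decreasing function of each $|\zeta_\ell|$. So the maximum $\Omega_m(\mu)$ is attained on the simplex
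\[
\Delta=\Big\{\zeta_\ell\geq0,\ \sum_\ell\zeta_\ell=\pi\Big\}.
\]
The function $\arctan$ is $1$-Lipschitz and $\sin^2$ is superadditive on $[0,\pi/2]$. Hence, on $\Delta$,
\[
\Omega\geq m\theta-4\mu\sum_\ell\sin^2(\zeta_\ell/2)\geq m\theta-2\tan(\theta/2).
\]
For $\theta=9/m$ this is at least $9-2\tan(9/10)>6.4>2\pi$. For $\theta\leq9/m$ we have $m(\theta-\sin\theta)\leq m\theta^3/6<5$, so the right-hand side of \eqref{eq:transversal} is positive. For each $\xi\in\Delta$, the equation $\Omega=2\pi$ therefore has exactly one solution $\mu$ with $\theta<9/m$, and $\Delta$ lifts to a connected subset of $\Mc$. This subset contains a point with $\mu=\mu_m$. It lies in $\Mc_0$, because the symmetric point belongs to $\Delta\cap\Sigma$.

\medskip
\noindent\emph{Step 3: the divisors.} At the point of $\Mc_0$ above \eqref{eq:sym} we have $\omega_\ell=2\pi/m$ for $\ell\leq m$ and $\omega_\ell=0$ for $\ell>m$. For an inner set, $\nu_S\equiv2\pi j/m$ modulo $2\pi$, with $2\leq j\leq m-1$. Moreover $\theta<4\pi/m$, because $\theta=2\pi/m$ for even $m$ and $\theta<9/m$ for odd $m$. So no divisor vanishes at this point. By analyticity, (a) holds on an open dense subset of $\Mc_0$.

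\medskip
\noindent\emph{Step 4: the coefficient.} Consider the points of $\Sigma$ given by
\[
\xi_1=\xi_2=\pi-\tfrac12(m-2)p,\qquad\xi_3=\dots=\xi_m=p,\qquad p\to0^+,
\]
and put $\alpha=\omega_3$. The equation $\Omega=2\pi$ reads $\omega_1=\pi-\frac12(m-2)\alpha$. Hence
\[
\tan\frac\alpha2\,\tan\frac{(m-2)\alpha}4=\frac{\tau(p)}{\tau(\xi_1)}\longrightarrow0,
\]
where both angles lie in $(0,\pi/2)$. It follows that $\alpha\to0$, that $\tau(jp)\sim j^2\alpha/2$ for fixed $j\geq1$, and that $\tau(\xi_1+jp)\sim2\mu\sim\frac4{(m-2)\alpha}$ for fixed $j\geq0$. In particular $\mu\to\infty$. Together with Step 2, this shows that $\mu$ takes every value in $[\mu_m,\infty)$ on $\Mc_0$.

Let $S$ be an inner set with $\sigma_S=1$, and let $j=|S\cap\{3,\dots,m\}|$. There are three cases.
\begin{itemize}
\item If $1,2\notin S$, then $j\geq2$ and $\nu_S=j\alpha$. So $1/G_S\sim-\frac\alpha2(j^2-j)$.
\item If $1,2\in S$, then $k=m-2-j\geq1$ and $\nu_S=2\pi-k\alpha$. So $1/G_S\sim-\frac\alpha2(k^2+k)$.
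\item If $S$ contains exactly one of $1$ and $2$, then $j\geq1$ and $\nu_S=\pi-\frac12(m-2-2j)\alpha$. Either $2j=m-2$ and $G_S=0$, or $1/G_S\sim\frac4\alpha\big(\frac1{m-2-2j}-\frac1{m-2}\big)$. In both situations $G_S=O(\alpha)$.
\end{itemize}
Thus $-\alpha G_S$ has a positive limit in the first two cases and tends to zero in the third. In $(-\alpha)^N\Ac$, the trees in which the leaves $1$ and $2$ are attached to the same vertex have positive limits, and all other trees tend to zero. There is at least one tree of the first kind. To build it, arrange the $N+1$ inner vertices in a path, give each of them $r$ leaves of each sign, add a positive leaf to the first vertex and a negative leaf to the last, and use the labels $1$ and $2$ at the first vertex. Hence $\Ac\neq0$ for small $p$.

The product of $\Ac$ with all the divisors $d_{S,\sigma}$, for $S$ inner and $\sigma_S=1$, is analytic on the connected manifold $\Mc_0$. We have just seen that it is not identically zero. So (b) holds on an open dense subset of $\Mc_0$.
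\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}
Take a good point and $K_0$ as above. For an odd sequence $y$ of period $4K_0+4$, put
\[
u_j=(\dx^2/L)^{1/2}\,y_{j+K+1},\qquad|j|\leq K .
\]
These vectors form a subspace of $V$ that is invariant under $A$ and $f$. On it, $\varphi_h$ is the map $\psi_\eps$, and
\[
A_0(u)=\frac{Q(y)}{\mu(K_0+1)},\qquad\|u\|^2=\frac{\bar y^T(\dx^2+A_1)y}{K_0+1},\qquad F(u)=O(\eps|y|^{2r+2}).
\]
For $\dx\leq1$ the norms $\|u\|$ and $|y|$ are equivalent, with constants that depend only on $K_0$. Also $\eps\leq h\,\dx^r$, which tends to $0$ with $h$.

\medskip
\noindent\emph{(i)} By Lemma~\ref{lem:identity}, the Taylor polynomial of degree $2m$ of $E\circ\varphi_h-E$ is not zero. This is the first claim. The second follows because $E\circ\Phi^h_E=E$ and $\dd E(u)=O(\|u\|)$.

\medskip
\noindent\emph{(ii)} In the variable $y$ the coefficients of $E$ are bounded, by equivalence of norms on polynomials of degree at most $D$. As in Proposition~\ref{prop:split}, $\psi_\eps$ is a power series in $\eps$ whose $k$th coefficient is homogeneous of degree $2rk+1$. Let $\tilde\psi_\eps$ be its truncation after $k=N+1$, and let $P=E\circ\tilde\psi_\eps-E$. This is a polynomial of bounded degree. It differs from $E\circ\psi_\eps-E$ by $O(\eps^{N+2})$ on bounded sets, and the two have the same Taylor polynomial of degree $2m$. The left-hand side of \eqref{eq:identity} is a uniformly bounded linear form in the coefficients of $P$. So on a fixed ball the supremum of $|P|$ is at least a constant times $\eps^{N+1}$, and (ii) follows for small $h$.

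\medskip
\noindent\emph{(iii)} On bounded sets $Q\circ\psi_\eps-Q=\eps P+O(\eps^2)$, where $P$ is a fixed homogeneous polynomial of degree $2m$. Expand $P$ in the eigenbasis of $A_1$, and let $P_0$ be the sum of the monomials that are invariant under $e^{i\omega}$. In \eqref{eq:identity} with $E=Q$, only the linear part of $U(t)$ matters, and only monomials of frequency $\Omega=2\pi$ contribute. Hence $P_0\neq0$. Fix $y^0$ with $P_0(y^0)\neq0$, so small that $\|u^0\|\leq1$. Conservation of mass gives $|y^n|=|y^0|$, and therefore $y^n=e^{in\omega}y^0+O(n\eps)$. The monomials of $P-P_0$ have bounded sums along the sequence $e^{in\omega}y^0$. Thus
\[
Q(y^n)-Q(y^0)=n\eps P_0(y^0)+O(\eps+n^2\eps^2).
\]
We take $n=\lfloor\eta/\eps\rfloor$ with a small fixed $\eta>0$, and use $F(u^n)=O(\eps)$.\qed

\begin{remark}\label{rem:open}
Three questions are not settled here. First, we do not decide whether \eqref{eq:FMS} holds uniformly at the endpoint $\mu=\mu_m$ when $m\geq3$. Second, \eqref{eq:FMS} measures the error both in $h$ and in $R$. If one fixes $R=1$ and asks only for the best power of $h$, then the exponents given by Theorems~\ref{thm:main} and~\ref{thm:sharp}(ii) differ by a factor of about $1+r/2$. Third, we prove a drift of size one only for $r\geq2$ and above $\mu_{r+1}$. We do not know whether it occurs for arbitrarily small CFL numbers when $r$ is fixed.
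\end{remark}

\section{Long-time stability for large data}\label{sec:stability}

For small data of size $\rho$, \cite[Theorem 5.2]{FMS} gives the bound $\|u^n\|\leq\rho^{1-a}$ for $nh\leq(h\rho^{2r(1-a)})^{-N}$, where $0<a<\frac12$. We obtain the bound $C\rho$ on a longer time interval and under the sharp CFL condition. In the defocusing case and in the cubic case the data may be large.

\begin{theorem}\label{thm:stability}
Let $\gamma\in(0,\pi]$ and $R_0>0$. If $\lambda=-1$ and $r\geq2$, assume that $R_0$ is small enough in terms of $r$ and $\gamma$. There is a constant $C$, depending only on $r$, $\gamma$ and $R_0$, with the following property. If \eqref{eq:CFL} holds, $\rho=\|u^0\|\leq R_0$ and $\eta:=C(N+1)h\rho^{2r}\leq1$, then for all $n\leq\eta^{-N-2}$,
\[
\|u^n\|\leq C\rho,\qquad|\tilde H(u^n)-\tilde H(u^0)|\leq\big(Ch\rho^{2r}+n\eta^{N+2}\big)\rho^2 .
\]
\end{theorem}

\begin{proof}
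\emph{(i) Coercivity.} Since $2\theta=\Omega_2\leq2\pi-\gamma$, concavity of $\arctan$ gives $A_0+\Nc\geq c_0\|\cdot\|^2$, with $c_0\in(0,1]$ depending only on $\gamma$. Also $\tilde H(u^0)\leq(1+R_0^{2r})\rho^2$. We claim that there is $C_1\geq1$ such that
\begin{equation}\label{eq:trap}
\Nc(u)\leq\rho^2,\quad\tilde H(u)\leq\tilde H(u^0)+2\rho^2,\quad\|u\|\leq2C_1\rho\quad\Longrightarrow\quad\|u\|\leq C_1\rho .
\end{equation}
The hypotheses give $c_0\|u\|^2\leq(4+R_0^{2r})\rho^2-F(u)$. If $\lambda=1$, then $F\geq0$. If $r=1$, then $|F(u)|\leq R_0^2\rho\|u\|$ by \eqref{eq:algebra}. In the remaining case we use $|F(u)|\leq\|u\|^{2r+2}$, take $C_1^2=6/c_0$, and require $(2C_1)^{2r+2}R_0^{2r}\leq1$. This proves \eqref{eq:trap}.

\medskip
\noindent\emph{(ii) Comparison of $H_h$ and $\tilde H$.} We work on the ball $\|u\|\leq2C_1\rho$, and $C'$ denotes constants independent of $N$ and of $C$. If $C$ is large, \eqref{eq:Bk} and \eqref{eq:dP} show that $H_h$ has Lipschitz constant $C'\rho$ on this ball, and that $\sum_{k=1}^Nh^k|B_k|\leq C'h\rho^{2r+2}$. The relation $\Lc X_1=\Psi_1$ means that
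\[
\int_0^1B_0(e^{it\omega}u)\,\dd t=F(Mu).
\]
On each eigenvector, $\omega$ and $|M-1|$ are at most $hA$. By \eqref{eq:dP} and the Cauchy--Schwarz inequality, both $|B_0(e^{it\omega}u)-B_0(u)|$ for $0\leq t\leq1$ and $|F(Mu)-F(u)|$ are at most $C'h\rho^{2r+2}$. Therefore
\begin{equation}\label{eq:compare}
|H_h(u)-\tilde H(u)|\leq C'h\rho^{2r+2}.
\end{equation}

\medskip
\noindent\emph{(iii) Induction on $n$.} Suppose that $\|u^j\|\leq C_1\rho$ for all $j<n$. If $C$ is large, then $u^{j+1}$ and $\Phi^h_{H_h}(u^j)$ lie in the ball of radius $2C_1\rho$. Since $H_h$ is conserved by its own flow, \eqref{eq:main} gives $|H_h(u^{j+1})-H_h(u^j)|\leq\eta^{N+2}\rho^2$. Summing over $j$ and using \eqref{eq:compare}, we obtain the stated bound on $\tilde H(u^n)-\tilde H(u^0)$. This bound is at most $2\rho^2$. As $\Nc(u^n)=\Nc(u^0)$, \eqref{eq:trap} gives $\|u^n\|\leq C_1\rho$.
\end{proof}

With the choice of $N$ in Corollary~\ref{cor:exp}, and if $C\dx^2\rho^{2r}\leq1$, the number of steps covered by Theorem~\ref{thm:stability} is at least $(C\dx^2\rho^{2r})^{-\pi\dx^2/(4(r+1)h)}$. Finally, $x-\arctan x\leq x^3/3$ gives $0\leq H(u)-\tilde H(u)\leq\frac43\mu^2\|u\|^2$. So the original energy $H$ obeys the same estimate as $\tilde H$, up to an additional error $O(\mu^2\rho^2)$.

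\end{document}
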